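\documentclass[journal]{IEEEtran}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}[section]

\newcommand{\rv}[1]{\mathrm{#1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\nt}{{n_{\mathrm{t}}}}
\newcommand{\SNR}{\mathrm{SNR}}
\newcommand{\Rmul}{\mathcal{R}_{\mathrm{mul}}}
\newcommand{\Rsel}{\mathcal{R}_{\mathrm{sel}}}

\title{A Short Proof of the Scalability of Coded Caching in Multi-Antenna Fading Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We revisit coded caching over a Rayleigh fading downlink with $K$ users, $\nt$ transmit antennas and $L$ independent sub-channels. Ngo, Yang and Kobayashi proved that, at a fixed power $P$ and with no channel state information at the transmitter~(CSIT), the content delivery rate grows linearly with $K$ in two situations: when $L\nt\ge\ln K+O(1)$, and when users are selected from one-bit feedback. We derive both statements from one comparison, which replaces each fading gain by a smaller uniform random variable. The first statement then follows from the volume of a simplex, and the second from the symmetry of a cube. The proof uses no Chernoff bound, special function or limit theorem, and it gives explicit bounds for every $K$, $L$ and $\nt$. A matching upper bound shows that isotropic multicasting to all users is scalable exactly when $\ln K=O(L\nt)$.
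\end{abstract}

\section{Introduction}

Much of the load on a wireless network comes from content that can be stored near the users before they ask for it. With the \emph{coded caching} schemes of Maddah-Ali and Niesen~\cite{MN14,MN15}, a bounded amount of multicast traffic then satisfies any number $K$ of users. Over a fading channel, however, a multicast message travels at the rate of its weakest receiver, and this rate may vanish as $K$ grows.

Ngo, Yang and Kobayashi~\cite[Theorem~1]{NYK} showed that either a logarithmic amount of diversity or one feedback bit per user removes this bottleneck. Their proof of the first claim applies the Chernoff bound to the rate of a user. The exponent involves an incomplete Gamma function, and the argument needs a solution of a transcendental equation, whose existence is left to the reader. Their proof of the second claim is separate, and relies on the strong law of large numbers and dominated convergence. This leads to the question studied here: \emph{is there one elementary reason for both claims?}

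We show that there is. The rate of every user is at least $\ln(1+P)$ times the mean of $D:=L\nt$ independent uniform variables, so the problem becomes one about the unit cube $[0,1]^D$. Our results are the following.
\begin{enumerate}
\item We prove the scalability theorem of~\cite{NYK} in full, with explicit constants (Theorem~\ref{thm:main}):
\begin{enumerate}
\item the average multicast rate is at least $\frac{1}{2e}K^{-1/D}\ln(1+P)$, because a corner of the cube has small volume;
\item the threshold $P/2$ selects on average at least half of the users, for every $\nt$, because the cube is centrally symmetric.
\end{enumerate}
\item As complements, we show that the order $K^{-1/D}$ is exact (Proposition~\ref{prop:converse}), and we determine the rate of any selection threshold up to an error that does not depend on $K$ (Proposition~\ref{prop:threshold}).
\end{enumerate}

The scaling of wireless multicasting has been studied in several earlier works. Gopala and El~Gamal~\cite{GE} obtained the order $K^{-1/\nt}$ for $L=1$ and fixed $\nt$, and showed that serving the better half of the users gives a linear throughput. Jindal and Luo~\cite{JL} obtained a non-vanishing multicast capacity with $\nt$ proportional to $K$. For $L=1$, the role of a logarithmic number of antennas was identified in~\cite{ADH,MBK}, and a logarithmic number of channels is shown to be necessary in a different multicast model in~\cite{Wu}. One-bit selection for coded caching is also analyzed in~\cite{Ghorbel}.

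To our knowledge, the only previous proof of the full theorem is the one in~\cite{NYK}. We keep its model, its two schemes, and its plan of bounding the lower tail of one user before passing to the worst of $K$. Our tools are classical as well. In particular, combining a tail bound of the form $t^D/D!$ with a union bound is the usual first-moment argument of first-passage percolation (see, e.g.,~\cite{FP}). The contribution of this paper is the reduction to uniform variables. It removes the logarithm, the power and the fading law before any probability is estimated, and it serves both schemes.

Section~\ref{sec:model} recalls the model, and Section~\ref{sec:prelim} states the only lemma that we need. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}. Section~\ref{sec:further} contains the complements, on which the theorem does not depend, and Section~\ref{sec:conclusion} concludes. The appendix proves the lemma and the upper bound.

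\emph{Notations:} Random variables are written in upright type, and $[n]:=\{1,\dots,n\}$. Rates are measured in nats. Asymptotic statements refer to $K\to\infty$, where $L$ and $\nt$ may depend on $K$.

\section{System model}
\label{sec:model}

The model and the performance metric are those of~\cite{NYK}.

\subsection{Caching model}

Each of $K$ users stores a fixed fraction $m\in(0,1)$ of a library of files of equal size. To serve $n\ge1$ users, coded caching~\cite{MN14,MN15} multicasts the equivalent of $T(m,n)$ files, where
\begin{equation}
T(m,n):=\begin{cases}
\dfrac{1-m}{m+1/n}, & \text{centralized},\\[2ex]
\dfrac{1-m}{m}\bigl(1-(1-m)^n\bigr), & \text{decentralized}.
\end{cases}
\label{eq:T}
\end{equation}
Let $\mu:=\frac{m}{1-m}$. Since $m\le m+1/n\le2$ and $m\le1-(1-m)^n\le1$, both placements satisfy
\begin{equation}
\frac{1-m}{2}\le T(m,n)\le\frac1\mu .
\label{eq:Tbounds}
\end{equation}

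\subsection{Channel model}

The base station has $\nt$ antennas and each user has one. A codeword occupies $L$ sub-channels, and $L=1$ is the quasi-static case. The coefficient from antenna $j$ to user $k$ on sub-channel $l$ is $\rv{H}_{j,k,l}$. These coefficients are independent $\mathcal{CN}(0,1)$ variables, known to the receivers only, so the gains $|\rv{H}_{j,k,l}|^2$ are independent exponential variables of mean~$1$.

The noise has unit variance, and the input is isotropic Gaussian with power $P>0$. The signal-to-noise ratios~(SNRs) and the rate supported by user $k$ are therefore
\begin{align}
\SNR_{k,l}&:=\frac{P}{\nt}\sum_{j=1}^{\nt}|\rv{H}_{j,k,l}|^2,\\
\rv{R}_k&:=\frac1L\sum_{l=1}^{L}\ln(1+\SNR_{k,l}).
\end{align}
Each user sees $D:=L\nt$ coefficients, and we call $D$ the total diversity.

\subsection{Content delivery rates and scalability}

When all users are served, the average multicast rate and the equivalent content delivery rate are
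\begin{equation}
\bar R_0:=\E\Bigl[\min_{k\in[K]}\rv{R}_k\Bigr],\qquad
\Rmul:=\frac{K}{T(m,K)}\,\bar R_0 .
\label{eq:Rmul}
\end{equation}

User selection takes place with $L=1$ and decentralized placement. A threshold $s>0$ is announced in advance, and user $k$ reports in one bit whether $\SNR_{k,1}\ge s$. The $\rv{K}^*(s)$ users that answer yes are served at rate $\ln(1+s)$. The content delivery rate is then
\begin{equation}
\Rsel(s):=\E\left[\frac{\rv{K}^*(s)}{T(m,\rv{K}^*(s))}\right]\ln(1+s),
\label{eq:Rsel}
\end{equation}
where the ratio is $0$ if nobody is selected. We call a scheme \emph{scalable} if its content delivery rate is $\Omega(K)$.

\section{A mathematical preliminary}
\label{sec:prelim}

The following standard facts about the unit cube are proved in Appendix~\ref{app:cube}.

\begin{lemma}\label{lem:cube}
Let $\rv{V}$ be the mean of $D\ge1$ independent variables, each uniform on $[0,1]$. Then
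\begin{align}
\Prob(\rv{V}\le x)&\le(ex)^D,\qquad x\ge0,\label{eq:corner}\\
\Prob(\rv{V}\ge1/2)&\ge1/2.\label{eq:half}
\end{align}
\end{lemma}

\section{Scalable content delivery with multicasting}
\label{sec:main}

The theorem below is \cite[Theorem~1]{NYK} with the constants made explicit.

\begin{theorem}\label{thm:main}
Fix $m\in(0,1)$ and $P>0$.
\begin{enumerate}
\item For all $K$, $L$ and $\nt$, and for either placement,
\begin{equation}
\Rmul\ge\frac{\mu\ln(1+P)}{2e\,K^{1/D}}\,K .
\label{eq:main1}
\end{equation}
If $L\nt\ge\ln K+O(1)$, then $\Rmul=\Theta(K)$.
\item For $L=1$ and all $K$ and $\nt$, one-bit user selection achieves
\begin{equation}
\Rsel(P/2)\ge\frac{\mu\ln(1+P/2)}{2}\,K .
\label{eq:main2}
\end{equation}
Moreover, $\Rsel(P/2)=\Theta(K)$ uniformly in $\nt$.
\end{enumerate}
\end{theorem}

The two $O(K)$ upper bounds are immediate. They follow from \eqref{eq:Tbounds}, from $\rv{K}^*(s)\le K$, and from $\bar R_0\le\E[\rv{R}_1]\le\ln(1+P)$, which is Jensen's inequality. For the lower bounds, we first make the reduction and then treat the two cases in turn.

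\subsection{Reduction to uniform variables}

Define
\begin{equation}
\rv{U}_{j,k,l}:=1-e^{-|\rv{H}_{j,k,l}|^2}.
\label{eq:U}
\end{equation}
These variables are independent and uniform on $[0,1]$, and $\rv{U}_{j,k,l}\le|\rv{H}_{j,k,l}|^2$ because $1-e^{-x}\le x$. Let $\rv{V}_{k,l}\in[0,1]$ be the mean of $\rv{U}_{j,k,l}$ over $j\in[\nt]$, so that
\begin{equation}
\SNR_{k,l}\ge P\,\rv{V}_{k,l}.
\label{eq:snr}
\end{equation}
A concave function lies above its chords, so $\ln(1+Pv)\ge v\ln(1+P)$ for $v\in[0,1]$. Applying this with $v=\rv{V}_{k,l}$ and averaging over $l$, we get
\begin{equation}
\rv{R}_k\ge\rv{V}_k\ln(1+P),\qquad
\rv{V}_k:=\frac1L\sum_{l=1}^L\rv{V}_{k,l}.
\label{eq:reduction}
\end{equation}
Here $\rv{V}_k$ is the mean of $D$ independent uniform variables, so Lemma~\ref{lem:cube} applies to it.

\subsection{Multicasting to all users}

Let $a:=1/(eK^{1/D})$. For $0\le x\le a$, the union bound and \eqref{eq:corner} give
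\begin{equation}
\Prob\Bigl(\min_{k\in[K]}\rv{V}_k\le x\Bigr)\le K(ex)^D=\Bigl(\frac xa\Bigr)^D\le\frac xa .
\label{eq:union}
\end{equation}
Hence $\E[\min_k\rv{V}_k]\ge\int_0^a(1-x/a)\,dx=a/2$, and \eqref{eq:reduction} yields
\begin{equation}
\bar R_0\ge\frac{\ln(1+P)}{2e\,K^{1/D}} .
\label{eq:R0lower}
\end{equation}
Since $1/T(m,K)\ge\mu$, this is \eqref{eq:main1}. If $D\ge\ln K-c$ for a constant $c\ge0$, then $K^{1/D}\le e^{1+c/D}\le e^{1+c}$, and Case~1 is proved.

\subsection{Multicasting to selected users}

Let $L=1$. By \eqref{eq:snr}, user $k$ passes the threshold $P/2$ whenever $\rv{V}_k\ge1/2$. Thus $\E[\rv{K}^*(P/2)]\ge K/2$ by \eqref{eq:half}. Inserting $1/T\ge\mu$ into \eqref{eq:Rsel} gives \eqref{eq:main2}. This proves Case~2 and completes the proof of Theorem~\ref{thm:main}.\hfill$\square$

\begin{remark}
The rate $\bar R_0$ follows the weakest user, as in~\cite{NYK}, but a rate fixed in advance also works. By \eqref{eq:reduction} and \eqref{eq:union}, all $K$ users support the rate $\frac a2\ln(1+P)$ with probability at least $1-2^{-D}$.
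\end{remark}

\begin{remark}
The proof never uses independence between users, and it uses little about Rayleigh fading. Suppose that the $D$ gains of each user are independent, with possibly different densities, all bounded by $\beta$. In \eqref{eq:U}, apply to each gain its own distribution function. The result is uniform and is at most $\beta$ times the gain. Hence \eqref{eq:main1} and \eqref{eq:main2} hold with $P/\beta$ in place of $P$ in the bounds and in the threshold.
\end{remark}

\section{Further results on diversity and thresholds}
\label{sec:further}

We return to independent Rayleigh fading and examine how tight Theorem~\ref{thm:main} is.

\subsection{The amount of diversity required}

\begin{proposition}\label{prop:converse}
For all $K$, $L$, $\nt$ and $P>0$,
\begin{equation}
\bar R_0\le\ln\bigl(1+2PK^{-1/D}\bigr).
\label{eq:R0upper}
\end{equation}
Consequently, for fixed $m$ and $P$, we have $\Rmul=\Theta(K^{1-1/D})$ uniformly in $L$ and $\nt$. Isotropic multicasting to all users is thus scalable if and only if $\ln K=O(L\nt)$.
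\end{proposition}

The proof uses the same uniform variables and is given in Appendix~\ref{app:converse}.

\begin{remark}
For $L=1$, the bounds remain tight when $P$ varies with $K$. Combining \eqref{eq:snr} with \eqref{eq:union} at $x=a/2$ gives
\begin{equation}
\bar R_0\ge\frac12\ln\Bigl(1+\frac{P}{2e}K^{-1/\nt}\Bigr).
\end{equation}
Together with \eqref{eq:R0upper}, this shows that $\bar R_0=\Theta\bigl(\ln(1+PK^{-1/\nt})\bigr)$ with absolute constants. This one estimate contains the orders of growth in all six regimes of \cite[Table~I]{NYK}. It does not give the leading constant found there for fixed $\nt$ and low power.
\end{remark}

\subsection{Arbitrary selection thresholds}

\begin{proposition}\label{prop:threshold}
Let $L=1$, $s>0$ and $q(s):=\Prob(\SNR_{1,1}\ge s)$. For all $K$ and $\nt$,
\begin{equation}
0\le\Rsel(s)-\mu K q(s)\ln(1+s)\le\ln(1+s).
\end{equation}
\end{proposition}

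For fixed $\nt$ we have $q(s)>0$, so every positive threshold is scalable, with slope $\mu q(s)\ln(1+s)$. This is the asymptotic formula of~\cite{NYK}, now with an error term. When $\nt=1$, we have $q(s)=e^{-s/P}$, and the slope is largest at the solution of $(1+s)\ln(1+s)=P$. This is the threshold found in~\cite{NYK,Ghorbel}.

\begin{proof}
Since $1+\mu=1/(1-m)$, the decentralized formula in \eqref{eq:T} gives, for $n\ge1$,
\begin{equation}
\frac{n}{T(m,n)}-\mu n=\frac{\mu n}{(1+\mu)^n-1}.
\end{equation}
The right-hand side lies in $[0,1]$ by Bernoulli's inequality, and the left-hand side is $0$ for $n=0$. Put $n=\rv{K}^*(s)$, take expectations using $\E[\rv{K}^*(s)]=Kq(s)$, and multiply by $\ln(1+s)$.
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

Why does coded caching remain scalable under fading without CSIT? The channel of each user dominates a uniform point of a $D$-dimensional cube. The corner where this point gives a poor rate has a volume that is exponentially small in $D$, so a diversity of order $\ln K$ protects all $K$ users. At least half of the cube gives an SNR of at least $P/2$, so one feedback bit finds a linear number of good users. The argument relies on independence among the coefficients of each user, and an equally short treatment of correlated antennas would be a natural next step.

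\appendix

\subsection{Proof of Lemma~\ref{lem:cube}}
\label{app:cube}

The $D$ variables form a uniform point of $[0,1]^D$. Hence $\Prob(\rv{V}\le x)$ is at most the volume of the simplex
\[
\{u\in[0,\infty)^D:\ u_1+\dots+u_D\le Dx\}.
\]
Taking partial sums has determinant $1$ and maps this simplex onto $\{0\le t_1\le\dots\le t_D\le Dx\}$, which has volume $(Dx)^D/D!$. Since $D^D/D!$ is one term of the series for $e^D$, we obtain \eqref{eq:corner}.

Replacing every coordinate $u_i$ by $1-u_i$ shows that $\rv{V}$ and $1-\rv{V}$ have the same law, which gives \eqref{eq:half}.\hfill$\square$

\subsection{Proof of Proposition~\ref{prop:converse}}
\label{app:converse}

Let $\rv{A}_k$ be the mean of the $D$ gains of user $k$. By concavity, $\rv{R}_k\le\ln(1+P\rv{A}_k)$, and so $\bar R_0\le\ln(1+P\,\E[\min_k\rv{A}_k])$. It suffices to show that $\E[\min_k\rv{A}_k]\le2K^{-1/D}$. This is clear for $K=1$. For $K\ge2$, let
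\begin{equation}
\rv{W}:=\min_{2\le k\le K}\ \max_{j,l}\ \rv{U}_{j,k,l}.
\end{equation}
The $D$-th power of the maximum of $D$ independent uniform variables is uniform. Thus $\rv{W}^D$ is the minimum of $K-1$ independent uniform variables and has mean $1/K$. By Jensen's inequality, $\E[\rv{W}]\le K^{-1/D}$.

Every gain of the user that attains $\rv{W}$ is at most $-\ln(1-\rv{W})\le\rv{W}/(1-\rv{W})$. The minimum of two numbers is at most any convex combination of them, so
\begin{equation}
\min_k\rv{A}_k\le\rv{W}\rv{A}_1+(1-\rv{W})\frac{\rv{W}}{1-\rv{W}}=\rv{W}(\rv{A}_1+1).
\end{equation}
Since $\rv{A}_1$ has mean $1$ and is independent of $\rv{W}$, we get $\E[\min_k\rv{A}_k]\le2K^{-1/D}$, which proves \eqref{eq:R0upper}.

Finally, \eqref{eq:R0lower} and \eqref{eq:R0upper} give
\[
\frac{\ln(1+P)}{2e}\le K^{1/D}\bar R_0\le2P .
\]
By \eqref{eq:Tbounds}, it follows that $\Rmul=\Theta(K^{1-1/D})$. This is $\Omega(K)$ if and only if $(\ln K)/D$ is bounded.\hfill$\square$

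\end{document}
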